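\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\mc}{{\mathbb C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{{\hspace*{\fill}$\square$}\vspace{1ex}}

\title{\LARGE \bf A short construction of the root locus\\ for systems on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The root locus records how the eigenvalues of a feedback system move as the gain increases. Jacob and Morris described it for minimal systems on a Hilbert space in a theorem with five parts. In this paper a short proof is given that uses no perturbation theory. The gain is written as a meromorphic function of the eigenvalue, and the branches are obtained by inverting this function, with infinite gain treated like any other value. One assertion of the original theorem is false and has to be corrected: a branch can escape to infinity at a finite gain. This is shown by an example. With this correction, all five parts are proved under the original hypotheses. It is also shown that no correction is needed if the generator has a Riesz basis of eigenvectors, and in particular if it is self-adjoint or skew-adjoint.
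\end{abstract}

\section{Introduction}

A single-input single-output system with state in a complex Hilbert space $\cZ$ has the form
\begin{equation}\label{sys}
\dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t),
\end{equation}
with $Bu=bu$ and $Cx=\langle x,c\rangle$. Closing the loop with $u=-ky$ replaces $A$ by
$$A_k=A-kBC .$$
The curves traced by the eigenvalues of $A_k$ for $k\ge0$ make up the root locus. When $A$ is a matrix, each curve starts at an eigenvalue of $A$, exists for all $k$, and tends to a zero of the system or to infinity.

Several infinite-dimensional versions of this picture are available. Parabolic systems with collocated boundary control are treated in \cite{BGH,Monifi}. The general problem with bounded $B$ and $C$ is the subject of Jacob and Morris \cite[Thm.~3.2]{JM}. Their proof uses the continuity of finite systems of eigenvalues under perturbation, the stability of discrete spectrum, a result of Weiss and Xu \cite{WX}, and two preparatory results on minimal systems. Limits of branches are then identified by a double subsequence argument, and the approach to the zeros by a chain of spectral identities. The same family of operators is studied in the theory of rank-one perturbations. In \cite{RW} eigenvalue curves of matrices are analysed through a scalar rational function, and in \cite{DH} algebraic multiplicities are computed for self-adjoint $A$. In \cite{BY} it is shown that a singular rank-one perturbation of a self-adjoint operator can have empty spectrum.

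The proof given here has two steps. It is first shown that the eigenvalues of $A_k$, with their multiplicities, are the solutions of a single equation $K(s)=k$. This equation is then solved for $k$ in the compact interval $[0,\infty]$, so that continuing a branch and finding its limit become the same problem. The argument rests on two textbook facts: the resolvent has a pole at an isolated eigenvalue of finite multiplicity, and a non-constant holomorphic function is locally a power of a conformal map.

Part 1 of \cite[Thm.~3.2]{JM} asserts that every branch is a continuous map from all of $[0,\infty)$ into $\mc$. This cannot be proved, because it is false (Example \ref{eg}). The argument in \cite{JM} continues a branch locally but does not prevent it from becoming unbounded. Theorem \ref{main} below is the original theorem with escape at a finite gain allowed for, and with no added hypothesis. Section 4, which is not needed for that proof, recovers the statement exactly as printed for a class that includes the self-adjoint and skew-adjoint systems of \cite[Sects.~5, 6]{JM}.

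\section{Zeros and eigenvalues}

The standing assumptions are those of \cite{JM}. The operator $A$ generates a $C_0$-semigroup, $b,c\ne0$, and $\sigma(A)$ is non-empty and consists of isolated eigenvalues of finite algebraic multiplicity. These are denoted by $\lambda_n$, repeated according to multiplicity. Each is a pole of the resolvent \cite[III.6.5]{Kato}, so $(s-A)^{-1}b$ and the transfer function
$$G(s)=C(s-A)^{-1}b$$
are meromorphic on $\mc$. The system (\ref{sys}) is denoted by $\Sigma(A,B,C)$. For $s\in\mc$ put
$$V_s=\{x\in D(A)\mid (s-A)x\in\mc b\}.$$
This space does not change if $A$ is replaced by $A_k$. In terms of $V_s$, the definitions of \cite{JM} read as follows.

\begin{defn}
A point $s\in\rho(A)$ is a {\em transmission zero} if $G(s)=0$. A point $s\in\mc$ is an {\em invariant zero} if $Cx=0$ for some non-zero $x\in V_s$. The system is {\em minimal} if no invariant zero lies in $\sigma(A)$.
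\end{defn}

The next lemma contains all the operator theory that is needed. Its conclusion is of a familiar kind; compare the Weinstein--Aronszajn formula \cite[IV.6]{Kato}, \cite[Sect.~2]{RW} and \cite[Sect.~2]{JM}. Reading a Jordan chain off Taylor coefficients is a standard device, used for instance in \cite[Sect.~3]{DH}. Working with $V_s$ allows points of $\sigma(A)$ and of $\rho(A)$ to be handled together.

\begin{lem}\label{gain}
Let $\Sigma(A,B,C)$ be minimal. Then $K=-1/G$ is a non-constant meromorphic function on $\mc$ whose poles are the transmission zeros. For $k\in\mc$, a point $s_0$ is an eigenvalue of $A_k$ if and only if $K(s_0)=k$. Its algebraic multiplicity is then the order of the zero of $K-k$ at $s_0$.
\end{lem}

\pf Each $V_s$ has dimension at most one. Indeed, $s-A:V_s\to\mc b$ is injective if $s\in\rho(A)$, and $C:V_s\to\mc$ is injective if $s\in\sigma(A)$, by minimality.

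Fix $s_0$. Let $d(s)=(s-s_0)^p$, with the least integer $p\ge0$ for which
$$x(s)=d(s)(s-A)^{-1}b=\sum_{j\ge0}(s-s_0)^jx_j$$
is holomorphic at $s_0$. With $q(s)=Cx(s)$ we have $G=q/d$ and
\begin{equation}\label{key}
(s-A_k)x(s)=\bigl(d(s)+kq(s)\bigr)b .
\end{equation}
Since $A$ is closed, Cauchy's formula shows that $x_j\in D(A)$ and that coefficients may be compared in (\ref{key}). Also $x_0\neq0$: by the choice of $p$ if $p>0$, and because $(s_0-A)x_0=b$ if $p=0$. Hence $V_{s_0}=\mc x_0$. Every eigenvector of $A_k$ for $s_0$ lies in $V_{s_0}$, and therefore
\begin{equation}\label{char}
s_0\text{ is an eigenvalue of }A_k\quad\Longleftrightarrow\quad d(s_0)+kq(s_0)=0 .
\end{equation}
In particular $d(s_0)=0$ exactly when $s_0\in\sigma(A)$, and then $q(s_0)\ne0$ by minimality. So the poles of $G$ form the non-empty set $\sigma(A)$, which gives the first statement. As $d(s_0)$ and $q(s_0)$ are not both zero, the condition in (\ref{char}) says that $K(s_0)=k$.

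If this holds, then $q(s_0)\ne0$, and $d+kq=(k-K)q$ vanishes at $s_0$ to the same order $m$ as $K-k$. Writing $N=A_k-s_0$, equation (\ref{key}) gives
$$Nx_0=0,\qquad Nx_j=x_{j-1}\quad(0<j<m),\qquad Nx_m=x_{m-1}-\alpha b,\quad\alpha\ne0 .$$
Thus $x_0,\dots,x_{m-1}$ span an $m$-dimensional subspace $E$ of $\ker N^m$. Suppose that $Ny=\sum_{j<m}\beta_jx_j\in E$. Then $y'=y-\sum_{j<m}\beta_jx_{j+1}$ satisfies $Ny'=\alpha\beta_{m-1}b$, so $y'\in V_{s_0}=\mc x_0$. Hence $\beta_{m-1}=0$ and $y\in E$. By induction $\ker N^j\subset E$ for all $j$, and the algebraic multiplicity is $m$. \eop

The operator $s-A$ is Fredholm of index zero for every $s$, and a finite-rank perturbation preserves this \cite[IV.5]{Kato}. So $A_k$ has no spectrum besides its eigenvalues, and what follows can equally be read as a statement about $\sigma(A_k)$.

\section{Root locus}

It remains to solve $K(s)=k$. Let $m(s)$ be the multiplicity with which $K$ takes its value at $s$; at a pole this is the order of the pole. The points with $m(s)>1$ have no finite accumulation point. Put
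$$L=\{s\in\mc\mid K(s)\in[0,\infty]\}.$$
A {\em gain interval} is a non-empty, relatively open subinterval of $[0,\infty]$. It may contain $0$ or $\infty$. The following is an elementary case of path lifting for discrete open maps; see \cite[II.3]{Rickman} for the general theory, which is not used.

\begin{prop}\label{lift}
Let $K$ be non-constant and meromorphic on $\mc$. There is a family of continuous functions $f:J_f\to\mc$ on gain intervals, called {\em branches}, such that $K(f(k))=k$ and the following hold.
\begin{enumerate}
\item[(a)] Each $s_0\in L$ lies on exactly $m(s_0)$ branches, and these cover $L$ near $s_0$.
\item[(b)] If $\kappa$ is an endpoint of $J_f$ and $\kappa\notin J_f$, then $|f(k)|\to\infty$ as $k\to\kappa$.
\end{enumerate}
\end{prop}

\pf Let $s_0\in L$, $k_0=K(s_0)$ and $m=m(s_0)$. Put $t(k)=k-k_0$, or $t(k)=1/k$ if $k_0=\infty$. Since $t\circ K$ has a zero of order $m$ at $s_0$, there is a conformal map $\varphi$ of a neighbourhood $U$ of $s_0$ onto a disc $\{|w|<\eps\}$ with $t\circ K=\varphi^m$ \cite[Thm.~10.32]{Rudin}. On the gain interval where $|t(k)|<\eps^m$, fix a continuous complex $m$-th root $r$ of the real function $t$. Call
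$$k\mapsto\varphi^{-1}\bigl(e^{2\pi ij/m}r(k)\bigr),\qquad j=1,\dots,m,$$
the {\em arcs at} $s_0$. They cover $L\cap U$ and take distinct values at each $k\ne k_0$. Moreover $m(s)=1$ on $U\setminus\{s_0\}$.

Call a continuous solution $f$ of $K(f(k))=k$ on a gain interval {\em admissible} if near each $k$ it coincides with an arc at $f(k)$. This is automatic where $m(f(k))=1$, since $K$ is locally injective there. So the arcs themselves are admissible. At a common point of their domains, two admissible functions either agree on a neighbourhood or differ throughout a punctured neighbourhood. Both conditions are open, so admissible functions that agree near one point agree wherever both are defined. Consequently the admissible extensions of an arc fit together into a unique maximal one. These maximal extensions are the branches. Two branches that agree near a point are equal, so the branches through $s_0$ correspond one-to-one to the arcs at $s_0$. This proves (a).

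If (b) fails, there are $k_j\to\kappa$ with $f(k_j)\to s_0\in\mc$, and then $K(s_0)=\kappa$. For large $j$ the point $f(k_j)\ne s_0$ lies on a branch through $s_0$ and on no other branch, by (a). So $f$ itself passes through $s_0$, and $\kappa\in J_f$, a contradiction. \eop

Now take $K=-1/G$ for a minimal system. By Lemma \ref{gain} and (a), the branches with $0\in J_f$ can be listed as $f_n$ with $f_n(0)=\lambda_n$. These are the {\em root locus functions}. Let $\kappa_n=\sup J_{f_n}\in(0,\infty]$.

\begin{thm}\label{main}
The root locus functions of a minimal system $\Sigma(A,B,C)$ have the following properties.
\begin{enumerate}
\item Each $f_n:[0,\kappa_n)\to\mc$ is well-defined and continuous, and $f_n(k)$ is an eigenvalue of $A_k$. Either $\kappa_n=\infty$, or $|f_n(k)|\to\infty$ as $k\to\kappa_n$.
\item Each $f_n$ is a simple curve.
\item As $k\to\kappa_n$, either $f_n(k)$ converges to a transmission zero, in which case $\kappa_n=\infty$, or $|f_n(k)|\to\infty$.
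\item If $z$ is a transmission zero, there are $s_k\in\sigma(A_k)$, defined for all large $k$, with $s_k\to z$ as $k\to\infty$.
\item Only finitely many branches pass through any point. Multiplicity is preserved where they meet: if $k_0\ge0$ and $s_0$ is an eigenvalue of $A_{k_0}$ of algebraic multiplicity $m$, then exactly $m$ branches pass through $s_0$, and for gains $k\ne k_0$ close to $k_0$ the eigenvalues of $A_k$ near $s_0$ are $m$ simple ones, one on each of these branches. Different branches do not overlap on any interval.
\end{enumerate}
\end{thm}

\pf By Lemma \ref{gain}, the identity $K(f(k))=k$ says that $f(k)$ is an eigenvalue of $A_k$ if $k<\infty$, and a transmission zero if $k=\infty$. It also shows that $f$ is injective, which is part 2.

If $\kappa_n\notin J_{f_n}$, then $|f_n(k)|\to\infty$ by (b). If $\kappa_n\in J_{f_n}$, then $\kappa_n=\infty$ because $J_{f_n}$ is relatively open, and $f_n(k)$ tends to the transmission zero $f_n(\infty)$. This gives parts 1 and 3.

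For part 4, take $s_k=f(k)$, where $f$ is a branch through $z$. One exists by (a), since $K(z)=\infty$.

In part 5 the number of branches is given by (a) and Lemma \ref{gain}. A point $s\ne s_0$ of $L$ near $s_0$ has $m(s)=1$, so it is a simple eigenvalue of $A_{K(s)}$ and lies on exactly one of the branches through $s_0$. This gives the statement on multiplicity. Finally, different branches meet only in the discrete set where $m(s)>1$, and this set contains no arc. \eop

At a multiple eigenvalue, the proof of Proposition \ref{lift} matches incoming and outgoing half-arcs in a particular way. Any other matching works equally well. A continuous curve of eigenvalues visits each point at most once and follows one half-arc on each side of it, so it is part of a branch for a suitable matching. Thus the theorem does not depend on how the curves are labelled.

The next example shows that the alternative $\kappa_n<\infty$ cannot be removed, even for a real system with $C=B^*$. It is built from the transport operator in \cite[Ex.~3.8]{JM}.

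\begin{eg}\label{eg}{\bf (Transport equation with a distributed source)}
\rm On $\cZ=L^2(0,1)$ let $Tx=x'$ with $D(T)=\{x\in H^1(0,1)\mid x(1)=0\}$. This operator generates the left shift semigroup. Its spectrum is empty, since
$$\bigl((s-T)^{-1}v\bigr)(\xi)=\int_\xi^1e^{s(\xi-\tau)}v(\tau)\,d\tau,\qquad s\in\mc .$$
Take $b=c=1$ and $A=T+BC$. Then $A$ is a generator with compact resolvent. The space $V_s$ is spanned by $x_s=(s-T)^{-1}b$, and
$$Cx_s=g(s):=\int_0^1(1-t)e^{-st}\,dt,\qquad (s-A)x_s=\bigl(1-g(s)\bigr)b .$$
The invariant zeros are therefore the solutions of $g(s)=0$, and the eigenvalues of $A$ are the solutions of $g(s)=1$. So the system is minimal. On the real axis $g$ decreases from $\infty$ to $0$, so $\sigma(A)\neq\emptyset$. All the hypotheses of \cite[Thm.~3.2]{JM} hold.

However, $A_1=T$ has no spectrum. No root locus function can be defined at $k=1$, however the branches are chosen. Explicitly, $K=1-1/g$, and the real eigenvalue moves to $-\infty$ as $k$ increases to $1$.
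\end{eg}

\section{Systems with a Riesz basis of eigenvectors}

In this section it is shown that escape at a finite gain is impossible if the eigenvectors of $A$ form a Riesz basis. Under the standing assumptions this covers all self-adjoint and skew-adjoint generators, and collocation is not required. The estimate is in the spirit of the bounds for Cauchy transforms in terms of analytic capacity \cite{Tolsa}, but it has an elementary proof because $G$ is real and monotone along a branch.

\begin{lem}\label{cauchy}
There is a constant $M$ such that, for every rectifiable simple curve $\gamma$ from $-1$ to $1$ of diameter $2$ and every $\zeta\notin\gamma$,
$$\Bigl|\int_\gamma\frac{1-z^2}{z-\zeta}\,dz\Bigr|\le M .$$
\end{lem}

\pf On $\gamma$ we have $|z\pm1|\le2$. Hence $|z|\le\sqrt3$, and $|{\rm Re}\,z|<1$ except at the endpoints. If $|\zeta|\ge2$, Cauchy's theorem allows $\gamma$ to be replaced by $[-1,1]$, which gives the bound $4/3$. If $|\zeta|<2$, write the integral as
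$$(1-\zeta^2)\Bigl(\log\Bigl|\frac{1-\zeta}{1+\zeta}\Bigr|+i\theta\Bigr)-2\zeta ,$$
where $\theta$ is the change of $\arg(z-\zeta)$ along $\gamma$. The functions $(1-\zeta^2)\log|1\pm\zeta|$ are bounded for $|\zeta|<2$, so it suffices to bound $\theta$. The polygonal path through $1$, $1+2i$, $-1+2i$, $-1$ closes $\gamma$ to a Jordan curve, whose winding numbers are $0$ or $\pm1$. Each of the three sides changes the argument by at most $\pi$. Thus $|\theta|\le5\pi$ for $\zeta$ off this Jordan curve, and by continuity for all $\zeta\notin\gamma$. \eop

\begin{thm}\label{riesz}
Let $\Sigma(A,B,C)$ be minimal, and suppose that $\cZ$ has a Riesz basis of eigenvectors of $A$. Then every branch is defined on all of $[0,\infty)$. Hence Theorem \ref{main} holds with $\kappa_n=\infty$ for all $n$, and the numbers $f_n(k)$ are all the eigenvalues of $A_k$, repeated according to multiplicity.
\end{thm}

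\pf Let $\{\phi_n\}$ be the basis and $\{\psi_n\}$ its biorthogonal basis, and put $a_n=\langle b,\psi_n\rangle\langle\phi_n,c\rangle$. Both factors are square summable, so
\begin{equation}\label{series}
G(s)=\sum_n\frac{a_n}{s-\lambda_n},\qquad S:=\sum_n|a_n|<\infty .
\end{equation}
Let $f$ be a branch and let $0<l<k<\infty$ be points of $J_f$. Assume first that $l\ge\frac{18}{19}k$. Choose $k_1<k_2$ in $[l,k]$ with $|f(k_2)-f(k_1)|$ maximal. Write $f(\tau)=s_*+hz(\tau)$, with constants $s_*,h$ chosen so that $z(k_1)=-1$ and $z(k_2)=1$. The curve $\gamma=z|_{[k_1,k_2]}$ is simple and has diameter $2$. It is rectifiable, being locally a conformal image of at most two line segments.

The primitive $W(z)=z-\frac13z^3+\frac23$ of $1-z^2$ satisfies $W(-1)=0$, $W(1)=\frac43$ and $|W|\le6$ on $\gamma$. Since $G(f(\tau))=-1/\tau$, integration by parts gives
$$-\int_\gamma(1-z^2)\,G(s_*+hz)\,dz=\frac{4}{3k_2}+\int_{k_1}^{k_2}\frac{W(z(\tau))}{\tau^2}\,d\tau .$$
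The last integral has modulus at most $6(1/k_1-1/k_2)\le1/(3k_2)$, so the right side has modulus at least $1/k$. The series (\ref{series}) converges uniformly on the compact set $f([k_1,k_2])\subset\rho(A)$, so by Lemma \ref{cauchy} the left side has modulus at most $MS/|h|$. Therefore
$$|f(k)-f(l)|\le2|h|\le2MSk .$$
For general $l$, divide $[l,k]$ at the points $(\frac{18}{19})^jk$ and sum a geometric series to obtain
$$|f(k)-f(l)|\le38MSk .$$
Thus $f$ stays bounded near any finite endpoint of $J_f$, and by Proposition \ref{lift}(b) such an endpoint belongs to $J_f$. As $J_f$ is relatively open in $[0,\infty]$, it contains $[0,\infty)$. In particular every branch is one of the $f_n$, and the last statement follows from part 5 of Theorem \ref{main}. \eop

\section{Future Research}

In Sections 2 and 3 the semigroup served only to ensure that $A$ is closed, so the method may be useful for boundary control as well. With several inputs the spaces $V_s$ need no longer be one-dimensional, and a substitute for the scalar function $K$ is required.

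If $\kappa_n<\infty$, then $G$ tends to $-1/\kappa_n$ along a curve going to infinity. Escape at a finite gain is therefore excluded whenever $G$ has no finite negative asymptotic value. Theorem \ref{riesz} gives one state-space condition that rules out escape. Comparable conditions for delay equations would be of interest.

\end{document}
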